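\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msG}{\mathscr{G}}
\newcommand{\msI}{\mathscr{I}}
\newcommand{\msJ}{\mathscr{J}}
\newcommand{\msP}{\mathscr{P}}
\newcommand{\msT}{\mathscr{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}

\title[Kodaira vanishing for Fano contractions]{Kodaira Vanishing Theorem for Fano Contractions with two-dimensional fibers in characteristic $p>3$}
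\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove relative Kodaira vanishing for Fano contractions of regular varieties of arbitrary dimension with fibers of dimension at most two, over any field of characteristic $p>3$. This bound on $p$ is optimal. For fibers of dimension at most $d$, we prove that the top two direct images vanish when $p>2d(2d+1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic $0$, the local study of an extremal contraction $f:X\to Z$ rests on the vanishing of $R^if_*\mcO_X(K_X+A)$ for $i>0$ and $A$ relatively ample; see for instance \cite{AW98}. Raynaud showed that Kodaira vanishing is false in characteristic $p$ \cite{Ray78}. It is false on smooth Fano varieties too \cite{Tot19}, even for the structure sheaf \cite{WW26}. On the positive side, Patakfalvi and Waldron proved it for regular del Pezzo surfaces over imperfect fields when $p>3$ \cite[Theorem 1.9]{PW22}, and Das strengthened this to Kawamata--Viehweg vanishing \cite{Das21}. The latter now holds for all surfaces of del Pezzo type when $p>5$ \cite{ABL22, Bhu25}.

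A theorem about surfaces over a field controls only the generic fiber of a fibration. For a del Pezzo fibration from a smooth threefold to a curve, Patakfalvi and Waldron identified the torsion sheaf $R^1f_*\mcO_X(K_X+A)$ as the remaining obstruction to Kodaira vanishing, and left open whether it can be nonzero \cite[Theorem 1.10, Remark 1.11]{PW22}. Kawakami settled this for $p\geq 11$ \cite[Theorem 5.9]{Kaw21}. Bernasconi and Koll\'ar proved that $R^if_*\mcO_X=0$ for log Fano contractions of threefolds when $p\geq 7$ \cite[Theorem 25]{BK23}. Threefolds of Fano type in large characteristic are treated in \cite{Jia26}. These arguments use the geometry of threefolds. We show that the dimension of $X$ is irrelevant: only the dimension of the fibers matters, and the bound $p>3$ for the generic fiber works for all fibers.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $f:X\to Z$ be a projective morphism of varieties over a field of characteristic $p$, with $X$ regular and all fibers of dimension at most $2$. Let $A$ be an $f$-ample Cartier divisor. Assume one of the following:
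\begin{enumerate}
\item $-K_X$ is $f$-ample and $p>3$, or
\item $-K_X$ is $f$-nef and $p>7$.
\end{enumerate}
Then $R^if_*\mcO_X(K_X+A)=0$ for all $i>0$.
\end{theorem}

The morphism need not be flat, and its fibers may be reducible, non-normal or non-reduced. Part (1) covers equidimensional del Pezzo fibrations over bases of any dimension, conic fibrations with two-dimensional special fibers, and divisorial and small contractions with such fibers. In particular it covers every Fano contraction of a smooth fourfold which maps no divisor to a point. The bound in (1) is optimal. There are regular del Pezzo surfaces with $H^1(\mcO)\neq0$ for $p=2$ \cite{Mad16} and for $p=3$ \cite[Theorem 1.2]{Tan26}, and spreading them out gives counterexamples with $X$ smooth.

For fibers of higher dimension we control the top two direct images.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
Let $f:X\to Z$ be a projective morphism of varieties over a field of characteristic $p$, with $X$ regular and all fibers of dimension at most $d$, where $d\geq2$. Let $A$ be an $f$-ample Cartier divisor. Assume that $p>4d^2$ and that
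\[
(2d+1)\,(K_X+2dA)\cdot A^{d-1}\cdot S_0<p\,A^d\cdot S_0
\]
for every $d$-dimensional component $S_0$ of a closed fiber. Then $R^if_*\mcO_X(K_X+A)=0$ for $i\geq d-1$. In particular this holds if $-K_X$ is $f$-nef and $p>2d(2d+1)$.
\end{theorem}

When $Z$ is a point and $\dim X=d$, the conclusion is dual to $H^1(X,\mcO_X(-A))=0$. That case is known, with better constants, by the method of inseparable covers \cite{Eke88}, \cite[II.6]{Kol96}, \cite[Theorem 1.9]{PW22}. In the relative case the dual group is local cohomology of degree $\dim X-d+1$, and it gives no cover.

We use instead the Cartier operator, as in \cite{Har98}, to reduce the problem to an upper bound for the slopes of $\Omega_X$ along the components of the fibers. The tangent directions are handled by foliations and bend-and-break, as in Miyaoka's generic semipositivity theorem \cite{SB92}. The main work concerns the normal directions, whose number is unbounded. There we prove a bound independent of the rank (Proposition \ref{pro:conormal-curve}). It is a version, for singular curves in characteristic $p$, of the inequalities of Nakayama and Ando for smooth exceptional curves \cite{Nak90, And96}. The singularities of the fibers are controlled by a form of Zariski's lemma in arbitrary codimension (Lemma \ref{lem:zariski}).

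We do not treat boundaries or nef and big divisors, and for $d\geq3$ we prove nothing in degrees below $d-1$.

\section{Preliminaries}

Varieties are integral, separated and of finite type over a field $k$ of characteristic $p>0$. \emph{In Sections 2 and 3 the field $k$ is algebraically closed.} We write $F$ for the absolute Frobenius morphism and $X_z$ for the scheme-theoretic fiber of $f:X\to Z$ over $z$.

\begin{definition}
A \emph{Fano contraction} is a projective morphism of varieties $f:X\to Z$ such that $f_*\mcO_X=\mcO_Z$ and $-K_X$ is $f$-ample.
\end{definition}

\begin{remark}\label{rmk:right-exact}
If $f$ is projective with fibers of dimension at most $d$, then $R^if_*$ vanishes on coherent sheaves for $i>d$. Hence $R^df_*$ is right exact, and $R^df_*\msG\otimes k(z)\cong H^d(X_z,\msG|_{X_z})$ for every coherent sheaf $\msG$.
\end{remark}

\subsection{Frobenius push-forwards}\label{sbs:frobenius}
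Let $Y$ be smooth of dimension $n$. The Cartier operator gives an exact sequence of $\mcO_Y$-modules
\begin{equation}\label{eqn:cartier}
F_*\Omega_Y^{n-1}\xrightarrow{\ d\ }F_*\omega_Y\longrightarrow\omega_Y\longrightarrow0.
\end{equation}
Let $q=p^e$. For a vector bundle $V$, let $\Sigma^j(V)$ be the degree $j$ part of the quotient of $\Sym V$ by the $q$-th powers of local sections of $V$. For a line bundle $P$, the powers of the ideal of the diagonal filter $F^{e*}F^e_*P$ with quotients
\begin{equation}\label{eqn:filtration}
P\otimes\Sigma^j(\Omega_Y),\qquad 0\leq j\leq n(q-1)
\end{equation}
(compare \cite{Sun08}). Taking determinants, we get in $\operatorname{Pic}(Y)\otimes\mathbb Q$
\begin{equation}\label{eqn:det}
c_1(F^e_*P)=q^{n-1}\Big(c_1(P)+\frac{q-1}{2}K_Y\Big).
\end{equation}

\subsection{Slopes}\label{sbs:slopes}
Let $S$ be a normal projective variety of dimension $d\geq2$ with an ample Cartier divisor $A$. By a \emph{bundle} on $S$ we mean a vector bundle on a smooth open subset whose complement has codimension at least $2$. We shrink this subset freely. Degrees and slopes are computed by $\deg E=c_1(E)\cdot A^{d-1}\in\mathbb Z$. Put
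\[
L_{\max}(E)=\lim_{e\to\infty}\frac{\mu_{\max}(F^{e*}E)}{p^e},\qquad L_{\min}(E)=-L_{\max}(E^\vee),
\]
and
\[
\ell(E)=\sup\Big\{\frac{\deg P}{p^e}\ :\ e\geq0,\ P\subset F^{e*}E\text{ of rank one}\Big\}\leq L_{\max}(E).
\]
We attach three numbers to $(S,A)$:
\[
h=A^d,\qquad \kappa=-K_S\cdot A^{d-1},\qquad \lambda=\max\{L_{\max}(\Omega_S),0\}.
\]

We use the following two facts \cite[Theorems 2.7 and 6.1]{Lan04}.
\begin{enumerate}
\item[(a)] For $e\gg0$, the Harder--Narasimhan factors of $F^{e*}E$ are strongly semistable.
\item[(b)] A tensor product of strongly semistable bundles is strongly semistable.
\end{enumerate}
They are stated there for smooth varieties with nef polarizations. They follow for $S$ by pulling back to a smooth alteration, because Harder--Narasimhan filtrations descend along Galois extensions and every finite purely inseparable extension is dominated by a power of Frobenius.

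It follows that $L_{\max}$ and $L_{\min}$ are additive on tensor products, and that
\begin{equation}\label{eqn:sigma}
\mu_{\max}(\Sigma^j(\Omega_S))\leq j\lambda.
\end{equation}
Indeed, after a Frobenius pull-back $\Omega_S$ has strongly semistable factors $E_i$, and $\Sigma^j(\Omega_S)$ is filtered by the bundles $\bigotimes_i\Sigma^{j_i}(E_i)$ with $\sum j_i=j$. Each nonzero one is a quotient of $\bigotimes_i E_i^{\otimes j_i}$ with the same slope, so it is semistable.

\subsection{Foliations and rational curves}\label{sbs:foliations}
The Miyaoka--Mori theorem \cite[II.5.8]{Kol96} says the following. If a curve $C$ in the smooth locus of $S$ has $K_S\cdot C<0$, then $S$ contains a rational curve of $A$-degree at most $2d\,(A\cdot C)/(-K_S\cdot C)$. Applied to a general complete intersection curve, it gives
\begin{equation}\label{eqn:MM}
-K_S\cdot A^{d-1}\leq 2d\,A^d.
\end{equation}

Let $G\subset T_S$ be a saturated subsheaf of rank $g$, closed under brackets and $p$-th powers. The quotient $\pi:S\to Y=S/G$ has degree $p^g$, the variety $Y$ is normal, and $\pi^*K_Y=K_S-(p-1)c_1(G)$ \cite[Proposition 1.1]{Eke88}. Frobenius factors through $\pi$, so $Y$ has an ample Cartier divisor $A_Y$ with $\pi^*A_Y=pA$. Thus
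\begin{equation}\label{eqn:quotient}
A_Y^d=p^{d-g}h,\qquad -K_Y\cdot A_Y^{d-1}=p^{d-g}\Big(\kappa+\frac{p-1}{p}(\deg G-\kappa)\Big).
\end{equation}

\section{Lemmas and Propositions}

Throughout this section $X$ is smooth of dimension $n$, the morphism $f:X\to Z$ is projective, $Z$ is affine of finite type over $k$, and $A$ is an ample Cartier divisor on $X$. The first two lemmas reduce the vanishing to a bound on slopes.

\begin{lemma}\label{lem:cartier}
Assume that the fibers of $f$ have dimension at most $d$, where $d\geq1$.
\begin{enumerate}
\item Let $V$ be a vector bundle and $z\in Z$. If $R^df_*(\omega_X\otimes F^{e*}V)_z=0$ for some $e$, then $R^df_*(\omega_X\otimes V)_z=0$. In particular $R^df_*\omega_X(A)=0$.
\item If $d\geq2$ and $R^df_*(\omega_X\otimes T_X(p^jA))=0$ for all $j\geq1$, then $R^{d-1}f_*\omega_X(A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:cartier}, $F^e_*(\omega_X\otimes F^{e*}V)$ surjects onto $\omega_X\otimes V$. So (1) follows from Remark \ref{rmk:right-exact} and Serre vanishing.

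For (2), let $B$ be the kernel of $F_*\omega_X\to\omega_X$. Since $\Omega_X^{n-1}\cong\omega_X\otimes T_X$, the sheaf $B(p^{j-1}A)$ is a quotient of $F_*(\omega_X\otimes T_X(p^jA))$. Hence $H^d(X,B(p^{j-1}A))=0$, and
\[
H^{d-1}(X,\omega_X(p^jA))\to H^{d-1}(X,\omega_X(p^{j-1}A))
\]
is surjective for all $j\geq1$. Its source is zero for $j\gg0$.
\end{proof}

\begin{lemma}\label{lem:top}
Assume that the fibers of $f$ have dimension at most $d$, where $d\geq2$. Let $z\in Z$ be a closed point and $V$ a vector bundle on $X$. Suppose that $\ell(V^\vee|_S)<0$ whenever $S$ is the normalization of a $d$-dimensional component of $(X_z)_{\rm red}$. Then $R^df_*(\omega_X\otimes V)_z=0$.
\end{lemma}

\begin{proof}
We claim that $H^d(X_z,\msG\otimes F^{e*}V)=0$ for every coherent sheaf $\msG$ on $X_z$ and $e\gg0$. Taking $\msG=\omega_X|_{X_z}$, the lemma then follows from Remark \ref{rmk:right-exact}, Nakayama's lemma and Lemma \ref{lem:cartier}(1).

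The claim is stable under extensions, and it is trivial if the support of $\msG$ has dimension less than $d$. So we may assume that $\msG$ is a sheaf on a reduced $d$-dimensional component $S_0$, with normalization $\nu:S\to S_0$. For $a\gg0$ the sheaf $\mathscr Hom(\nu_*\mcO_S,\msG)(aA)$ is globally generated. This gives a generically surjective map $\nu_*\mcO_S(-aA)^{\oplus r}\to\msG$. As $H^d$ is right exact, we may assume that $\msG=\nu_*\mcO_S(-aA)$.

The group in question is now dual to $\Hom(F^{e*}V|_S,\omega_S(aA))$. A nonzero element gives a rank one subsheaf of $F^{e*}V^\vee|_S$ of degree $\kappa-ah$. Then $\kappa-ah\leq p^e\ell(V^\vee|_S)$, which is impossible for $e\gg0$.
\end{proof}

The next three statements concern morphisms with one-dimensional fibers. We will apply them to complete intersections in $X$. For a coherent sheaf $\msG$ on $X$ with proper support of dimension at most $1$ and associated $1$-cycle $[\msG]$, put
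\[
\ch(\msG)=\chi(\msG)+\tfrac12K_X\cdot[\msG].
\]
This is additive in exact sequences. For a divisor $W$ on a surface, $\ch(\mcO_W)=-W^2/2$, so the next lemma extends Zariski's lemma.

\begin{lemma}\label{lem:zariski}
Assume that the fibers of $f$ have dimension at most $1$. Then $\ch(\mcO_W)\geq0$ for every closed subscheme $W\subset X$ supported in a closed fiber.
\end{lemma}

\begin{proof}
Let $q=p^e$ and $V=F^e_*\omega_X(A)$. By Lemma \ref{lem:cartier}(1), $H^1(X,V)=0$. Hence $H^1(W,V|_W)=0$, and \eqref{eqn:det} gives
\[
0\leq q^{-n}\chi(V|_W)=\chi(\mcO_W)+\Big(\frac{q+1}{2q}K_X+\frac1qA\Big)\cdot[W].
\]
Now let $e\to\infty$.
\end{proof}

\begin{proposition}\label{pro:conormal-curve}
Assume that the fibers of $f$ have dimension at most $1$. Let $C_0$ be an integral curve in a closed fiber and $g:\widetilde C\to C_0\subset X$ its normalization. Put $N_C=\ker(g^*\Omega_X\to\Omega_{\widetilde C})$. Then
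\[
\deg P\leq2\deg N_C
\]
for every nonzero subsheaf $P\subset N_C$.
\end{proposition}

\begin{proof}
The sheaf $N_C$ is a subbundle of $g^*\Omega_X$ of rank $c=n-1$. We may assume that $P$ is a subbundle of $N_C$, say of rank $r$.

Let $\msI$ be the ideal of the graph of $g$ in $X\times\widetilde C$, so that $\msI/\msI^2=g^*\Omega_X$. Let $\msP\subset\msI$ be the preimage of $P$. Fix an irrational number $w$ with $1<w<2$, and for real $s\geq0$ put
\[
\msJ_s=\sum_{wa+b\geq s}\msP^a\msI^b,\qquad \msJ_{>s}=\sum_{wa+b>s}\msP^a\msI^b.
\]
Locally $\msI$ is generated by a regular sequence $y_1,\dots,y_r,x_1,\dots,x_{n-r}$ in which the $y_i$ span $P$. Give weight $w$ to the $y_i$ and weight $1$ to the $x_i$. Since $1<w<2$, the ideal $\msJ_s$ is generated by the monomials of weight at least $s$. Since $w$ is irrational, $s=wa+b$ determines $a$ and $b$. Therefore
\[
\msJ_s/\msJ_{>s}\cong\Sym^aP\otimes\Sym^b(g^*\Omega_X/P)\qquad\text{for }s=wa+b.
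\]

Let $J_s$ and $J_{>s}$ be the ideals of functions on $X$ whose pull-backs lie in $\msJ_s$ and $\msJ_{>s}$. They are coherent, and they define subschemes supported on $C_0$. The sheaf $J_s/J_{>s}$ embeds in $g_*(\msJ_s/\msJ_{>s})$.

At a smooth point of $C_0$, we may take $y_1,\dots,y_r,x_1,\dots,x_{c-r}$ to be pull-backs of generators of the ideal of $C_0$ in $X$. Then $J_s$ is generated there by the monomials of weight at least $s$ in these $c$ functions. So over the smooth locus of $C_0$, the sheaf $J_s/J_{>s}$ coincides with
\[
E_{a,b}=\Sym^aP\otimes\Sym^b(N_C/P).
\]
This is a subbundle of $\msJ_s/\msJ_{>s}$. Hence $J_s/J_{>s}$ is contained in $g_*E_{a,b}$ everywhere, with finite colength.

Let $M=\omega_X(A)$. By Lemma \ref{lem:cartier}(1) and Remark \ref{rmk:right-exact}, $H^1(X,M/J_sM)=0$. Hence
\[
0\leq\chi(M/J_sM)\leq\sum_{wa+b<s}\chi(E_{a,b}\otimes g^*M)=\sum_{wa+b<s}\deg E_{a,b}+O(s^c).
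\]
In the last sum, each monomial in the $c$ variables of bidegree $(a,b)$ and weight less than $s$ contributes $a\,\mu(P)+b\,\mu(N_C/P)$. Comparing with an integral over a simplex, we see that the sum equals
\[
\frac{s^{c+1}}{(c+1)!\,w^r}\Big(\frac{\deg P}{w}+\deg(N_C/P)\Big)+O(s^c).
\]
Thus $\deg P/w+\deg N_C-\deg P\geq0$. Now let $w\to2$.
\end{proof}

The following refinement is needed for one case in characteristic $5$.

\begin{lemma}\label{lem:lci}
In Proposition \ref{pro:conormal-curve}, assume that $C_0$ is a local complete intersection and that $\ch(\mcO_{C_0})=0$. Let $\delta_0$ be the length of $g_*\mcO_{\widetilde C}/\mcO_{C_0}$. Then $\deg P\leq\deg N_C+\delta_0$ for every $P\subset N_C$ of rank one.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $C_0$. By adjunction, the vector bundle $I/I^2$ has degree $2\ch(\mcO_{C_0})=0$. So $\ch(I/I^2)=0$, and $g^*(I/I^2)$ has colength $\deg N_C$ in $N_C$. Therefore $P_0=P\cap g^*(I/I^2)$ has degree at least $\deg P-\deg N_C$.

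As $C_0$ is Gorenstein, the conductor $\mathfrak c$ has colength $2\delta_0$ in $\mcO_{\widetilde C}$. The sheaf $g_*(\mathfrak cP_0)$ lies in $I/I^2$, so it equals $J/I^2$ for an ideal $J$. By Lemma \ref{lem:zariski},
\[
0\leq\ch(\mcO_X/J)=-\ch(g_*(\mathfrak cP_0))=-(\deg P_0-2\delta_0+\delta_0).
\]
Thus $\deg P_0\leq\delta_0$.
\end{proof}

In the next three statements $(S,A)$ is any polarized normal variety of dimension $d\geq2$, with the notation of Subsection \ref{sbs:slopes}. Part (1) below is \cite[Corollary 2.5]{Lan04}, whose proof we recall because $S$ may be singular. The point of part (2) is that the rank does not appear.

\begin{lemma}\label{lem:slopes}
Let $E$ be a bundle of rank $r>0$ on $S$.
\begin{enumerate}
\item $L_{\max}(E)\leq\mu_{\max}(E)+\frac{r-1}{p}\lambda$ and $L_{\min}(E)\geq\mu_{\min}(E)-\frac{r-1}{p}\lambda$.
\item $\ell(E)\leq\mu_{\max}(E)+d\lambda$.
\end{enumerate}
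\end{lemma}

\begin{proof}
(1) We may assume that $E$ is semistable. Choose $e$ such that the Harder--Narasimhan filtration $W_1\subset\dots\subset W_s=F^{e*}E$ has strongly semistable factors, with slopes $p^e\mu_1>\dots>p^e\mu_s$. For $i<s$ the subsheaf $W_i$ is destabilizing, so it does not descend to $E$. Descend it as far as possible, to $W\subset F^{a*}E$ with $a\geq1$. By Cartier descent, the canonical connection induces a nonzero linear map $W\to(F^{a*}E/W)\otimes\Omega_S$. Hence $p^a\mu_i\leq p^a\mu_{i+1}+\lambda$. Summing, we get $\mu_1-\mu_s\leq(r-1)\lambda/p$. This suffices, as $\mu_s\leq\mu(E)\leq\mu_1$.

(2) Let $q=p^e$ and let $P\subset F^{e*}E$ have rank one. By adjunction there is a nonzero map $E^\vee\to F^e_*P^{-1}$. Its image $Q$ has $\mu(Q)\geq-\mu_{\max}(E)$. Since $F^{e*}Q\subset F^{e*}F^e_*P^{-1}$, it follows from \eqref{eqn:filtration} and \eqref{eqn:sigma} that $q\,\mu(Q)\leq-\deg P+d(q-1)\lambda$. Thus $\deg P/q\leq\mu_{\max}(E)+d\lambda$.
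\end{proof}

\begin{lemma}\label{lem:genus}
If $d=2$, then $-K_S\cdot A\leq A^2+2$.
\end{lemma}

\begin{proof}
This is standard. Pass to a resolution and contract $(-1)$-curves of $A$-degree zero. This changes neither $K_S\cdot A$ nor $A^2$. So we may assume that $S$ is smooth, and that $A$ is nef, big and positive on all $(-1)$-curves.

If $K_S+A$ is nef, we are done. Otherwise there is a $(K_S+A)$-negative extremal ray, and it is not spanned by a $(-1)$-curve. So either $S=\mathbb P^2$ and $A=\mcO(a)$, or $S$ is a $\mathbb P^1$-bundle over a curve of genus $\gamma$ and $A$ has degree one on its fibers. Then $(K_S+A)\cdot A$ equals $a(a-3)$ or $2\gamma-2$, and both are at least $-2$.
\end{proof}

\begin{proposition}\label{pro:tangent}
The following hold.
\begin{enumerate}
\item If $d=2$, $\kappa\geq0$ and $\lambda>0$, then $\lambda\geq1$ and $\kappa+\frac{p-1}{p}\lambda\leq h+\frac2p$.
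\item If $p>4d^2$, then $\kappa+\frac12\lambda\leq2dh$.
\end{enumerate}
\end{proposition}

\begin{proof}
When $\lambda=0$, part (2) is \eqref{eqn:MM}. So assume that $\lambda>0$, and put $\varepsilon=(d-1)\lambda/p$. In both parts, Lemma \ref{lem:slopes}(1) gives
\begin{equation}\label{eqn:mumax}
\mu_{\max}(\Omega_S)\geq\lambda-\varepsilon>0.
\end{equation}

(1) Since $\deg\Omega_S\leq0$, the bundle $\Omega_S$ is unstable. Its Harder--Narasimhan factors have rank one, so $\lambda=\mu_{\max}(\Omega_S)$ is an integer. The maximal destabilizing subsheaf $G\subset T_S$ has degree $\kappa+\lambda>0$, and $T_S/G$ has degree $-\lambda<0$. Hence the $p$-th power map $F^*G\to T_S/G$ is zero. Now apply Lemma \ref{lem:genus} to $S/G$ and use \eqref{eqn:quotient}.

(2) Let $G$ be the step of the Harder--Narasimhan filtration of $T_S$ made up of the factors of slope greater than $2\varepsilon$. It may be zero. If $G\neq0$, then Lemma \ref{lem:slopes}(1) gives $2L_{\min}(G)>\mu_{\min}(G)>0$. So $\mu_{\min}(G\otimes G)$ and $\mu_{\min}(F^*G)$ both exceed $\mu_{\max}(T_S/G)$. Hence $G$ is closed under brackets and $p$-th powers. Applying \eqref{eqn:MM} to $S/G$ and using \eqref{eqn:quotient}, we get
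\[
\kappa+\frac{p-1}{p}(\deg G-\kappa)\leq2dh.
\]

By \eqref{eqn:mumax}, the smallest Harder--Narasimhan slope of $T_S/G$ is at most $\varepsilon-\lambda$. Counted with multiplicity, there are at most $d-1$ others, and each is at most $2\varepsilon$. Hence
\[
\deg G-\kappa=-\deg(T_S/G)\geq\lambda-(2d-1)\varepsilon=\Big(1-\frac{(2d-1)(d-1)}{p}\Big)\lambda.
\]
Finally,
\[
\frac{p-1}{p}\Big(1-\frac{(2d-1)(d-1)}{p}\Big)\geq1-\frac{2d^2}{p}>\frac12.\qedhere
\]
\end{proof}

Now let $S_0$ be a projective variety of dimension $d\geq2$ with an ample Cartier divisor $A$, and let $\nu:S\to S_0$ be its normalization. We measure the singularities of $S_0$ in codimension one by the non-negative integers
\begin{align*}
\delta&=\sum_{D_0\subset S_0}\length_{\mcO_{S_0,D_0}}(\nu_*\mcO_S/\mcO_{S_0})_{D_0}\ (A^{d-1}\cdot D_0),\\
\rho&=\sum_{D\subset S}\length_{\mcO_{S,D}}(\Omega_{S/S_0})_{D}\ (A^{d-1}\cdot D),
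\end{align*}
where the sums run over prime divisors.

\begin{lemma}\label{lem:ramification}
We have $\rho\leq\frac{dp}{p-1}\delta$. If $d=2$ and $\delta<2p-1$, then $\rho\leq\frac{p}{p-1}\delta$.
\end{lemma}

\begin{proof}
Fix $D_0$. Let $O_0=\mcO_{S_0,D_0}$, let $O$ be its normalization, and let $O_j$ be the localizations of $O$ at its maximal ideals. Let $t_j$ be a uniformizer of $O_j$ and $f_j$ its residue degree over $O_0$. The corresponding divisor on $S$ has degree $f_j(A^{d-1}\cdot D_0)$.

The torsion module $\Omega_{O_j/O_0}$ is a quotient of the free module $\Omega_{O_j/k}$ of rank $d$. So it is a sum of $s_j\leq d$ nonzero cyclic modules. Let $r_j$ be the largest of their lengths, or $0$ if $s_j=0$. Then $\Omega_{O_j/O_0}$ has length at most $s_jr_j$. By the theory of elementary divisors, there is a derivation $\partial_j$ of $O_j$ with $\partial_j(O_0)\subset t_j^{r_j}O_j$ and $\partial_ju_j=1$ for some $u_j\in O_j$.

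We claim that the image of the $O_0$-linear map $\partial_j:O_j\to B_j=O_j/t_j^{r_j}O_j$ has $O_0$-length at least $\frac{p-1}{p}r_jf_j$. Drop the index $j$. If $\partial t$ is a unit, then $\partial(at^i)\equiv iat^{i-1}\partial t$ modulo $t^i$. So the image fills the graded piece $t^{i-1}B/t^iB$ whenever $1\leq i\leq r$ and $p\nmid i$, and the claim follows. If $\partial t$ is not a unit, then $\partial$ induces a derivation of $B$. Differentiating a relation repeatedly shows that $1,u,\dots,u^{p-1}$ are linearly independent over its kernel. So the kernel has length at most $\frac1p\length B$, and the claim follows again.

The $\partial_j$ define a map $O/O_0\to\bigoplus_jB_j$. By the Chinese remainder theorem, its image is the direct sum of the images above. Hence
\[
\sum_jr_jf_j\leq\frac{p}{p-1}\length(O/O_0).
\]
This proves the first inequality. It proves the second if always $s_j\leq1$.

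Suppose that $s_j=d=2$. Then $d\varphi\in t_j\Omega_{O_j/k}$ for all $\varphi\in O_0$. It follows that the maximal ideal of $O_0$ lies in $t_j^2O_j$, and that the residue field extension is inseparable. So the cokernel of $O_0\to O_j/t_j^2O_j$ has length $2f_j-1\geq2p-1$, and therefore $\delta\geq2p-1$.
\end{proof}

\begin{proposition}\label{pro:conormal}
Assume that the fibers of $f$ have dimension at most $d$, where $d\geq2$. Let $S_0$ be a reduced $d$-dimensional component of a closed fiber $X_z$, with normalization $\nu:S\to S_0$. Put
\[
N=\ker(\nu^*\Omega_X\to\Omega_S),\qquad\theta=(\nu^*K_X-K_S)\cdot A^{d-1}.
\]
Let $\mu=\max\{\mu_{\max}(N),0\}$, with $\mu=0$ if $N=0$. Then:
\begin{enumerate}
\item $2\delta\leq\theta$;
\item $\mu\leq2(\theta+\rho)$;
\item if $d=\theta=2$ and $\delta=\rho=1$, then $\mu\leq4$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cokernel of $\nu^*\Omega_X\to\Omega_S$ is $\Omega_{S/S_0}$, so $\deg N=\theta+\rho$. Let $P\subset N$ be the maximal destabilizing subsheaf. Choose a smooth open set $U\subset S$, with complement of codimension at least $2$, on which $P$ and $N$ are subbundles of $\nu^*\Omega_X$. Then $Q=\nu^*\Omega_X/N$ is locally free of rank $d$ on $U$.

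Embed $X$ in a projective space by sections of $mA$ for some $m>0$. Let $X'$ be the intersection of $X$ with $d-1$ general hyperplanes, with local equations $h_1,\dots,h_{d-1}$. Then $X'$ is smooth. After shrinking $Z$ around $z$, the fibers of $X'\to Z$ have dimension at most $1$. Put $C_0=S_0\cap X'$ and $C=\nu^{-1}(X')$.

The scheme $C$ is a local complete intersection curve in $U$. By Bertini's theorem it is irreducible and generically reduced, hence integral. It may be singular. The $h_i$ form a regular sequence on $\msT=\nu_*\mcO_S/\mcO_{S_0}$. So $\mcO_{C_0}$ is a subsheaf of $\nu_*\mcO_C$ of colength $m^{d-1}\delta$, and $C_0$ is integral too. Adjunction on $X$ and on $U$ gives
\begin{equation}\label{eqn:slice}
2\chi(\mcO_{C_0})+K_{X'}\cdot C_0=m^{d-1}(\theta-2\delta).
\end{equation}
Now (1) follows from Lemma \ref{lem:zariski} applied to $X'$.

For (2) and (3) we may assume that $N\neq0$. Fix $x\in U$. It takes $d-1$ conditions for the hyperplanes to pass through $\nu(x)$. It takes two more for $dh_1,\dots,dh_{d-1}$ to become linearly dependent in the $d$-dimensional space $Q(x)$. Since $\dim U=d$, general hyperplanes have independent differentials in $Q(x)$ at every $x\in C$. Equivalently, $N|_C$ is a subbundle of $\Omega_{X'}|_C$.

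Let $N_C$ be the bundle which Proposition \ref{pro:conormal-curve} attaches to $C_0\subset X'$. The pull-back of $N$ to $\widetilde C$ is a subbundle of $N_C$ of full rank, so it equals $N_C$. In particular $\deg N_C=m^{d-1}(\theta+\rho)$. That proposition gives $\deg P\leq2(\theta+\rho)$. As $\theta+\rho\geq0$, this proves (2).

In case (3) we have $\deg P\leq6$, so we may assume that $P$ has rank one. Since $\rho=1$, after removing finitely many points from $U$ the differential of $\nu$ has rank $1$ along a curve and rank $2$ elsewhere. The same dimension count as above then shows that $C$ is smooth. Since $\delta=1$, away from finitely many points $\msT$ is a line bundle on a reduced curve of $A$-degree $1$. A general hyperplane meets this curve transversally in $m$ points. So $C_0$ has $m$ singular points, each with $\delta$-invariant one. These are nodes or ordinary cusps, and hence $C_0$ is a local complete intersection. By \eqref{eqn:slice}, $\ch(\mcO_{C_0})=0$ on $X'$. Lemma \ref{lem:lci} gives $m\deg P\leq3m+m$.
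\end{proof}

\section{Main Theorem}

The following statement contains Theorems \ref{thm:A} and \ref{thm:B}.

\begin{theorem}\label{thm:main}
Let $f:X\to Z$ be a projective morphism of varieties over an arbitrary field $k$ of characteristic $p>0$, with $X$ regular and all fibers of dimension at most $d$, where $d\geq2$. Let $A$ be an $f$-ample Cartier divisor. Assume that one of the following holds for all $d$-dimensional irreducible components $S_0$ of closed fibers of $f$:
\begin{enumerate}
\item $d=2$, $p>3$ and $K_X\cdot A\cdot S_0<0$;
\item $d=2$, $p>7$ and $K_X\cdot A\cdot S_0\leq0$;
\item $p>4d^2$ and $(2d+1)(K_X+2dA)\cdot A^{d-1}\cdot S_0<p\,A^d\cdot S_0$.
\end{enumerate}
Then $R^if_*\mcO_X(K_X+A)=0$ for all $i\geq d-1$.
\end{theorem}

\begin{proof}
We first reduce to the setting of Section 3. We may assume that $Z$ is affine. The condition imposed on a fiber is unchanged by extension of its ground field. It is also constructible on the base. Indeed, after a stratification and finite base changes, the reduced components of the geometric fibers form flat families, in which intersection numbers are constant. In particular the condition holds for all fibers of $f$.

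All the data descend to a finitely generated subfield $k_0\subset k$. Regularity descends along faithfully flat maps, and cohomology commutes with flat base change. So we may assume that $k=k_0$. Spread $f$ and $A$ out to a projective morphism $\mathcal X\to\mathcal Z$ and a relatively ample divisor over a smooth affine $\mathbb F_p$-variety $\mathcal B$ with function field $k$. After shrinking $\mathcal B$, the scheme $\mathcal X$ is regular, hence smooth over $\mathbb F_p$, and all fibers of $\mathcal X\to\mathcal Z$ satisfy the hypotheses. The sheaf $\omega_{\mathcal X}$ restricts to $\omega_X$. Thus it is enough to treat the connected components of $\mathcal X_{\overline{\mathbb F}_p}$ over $\mathcal Z_{\overline{\mathbb F}_p}$. From now on $k$ is algebraically closed and $X$ is smooth.

Let $S_0$ be a reduced $d$-dimensional component of a closed fiber and $\nu:S\to S_0$ its normalization. We use the invariants $h,\kappa,\lambda$ of Subsection \ref{sbs:slopes} and $\delta,\rho,\theta,\mu$ of Section 3. Note that
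\begin{equation}\label{eqn:theta}
\theta=\kappa+K_X\cdot A^{d-1}\cdot S_0.
\end{equation}
We claim that
\begin{equation}\label{eqn:goal}
\mu+d\lambda<ph.
\end{equation}

The claim implies the theorem, as follows. A rank one subsheaf of $F^{e*}\nu^*\Omega_X$ either embeds in $F^{e*}\Omega_S$ or lies in $F^{e*}N$. So Lemma \ref{lem:slopes}(2) gives $\ell(\nu^*\Omega_X)\leq\mu+d\lambda<ph$. Hence $\ell(\nu^*\Omega_X(-p^jA))<0$ for every $j\geq1$. By Lemma \ref{lem:top}, $R^df_*(\omega_X\otimes T_X(p^jA))=0$ for every $j\geq1$. We conclude by Lemma \ref{lem:cartier} and Remark \ref{rmk:right-exact}.

It remains to prove \eqref{eqn:goal}. By Proposition \ref{pro:conormal} and Lemma \ref{lem:ramification}, we have $\theta\geq2\delta\geq0$ and
\begin{equation}\label{eqn:mu}
\mu\leq2(\theta+\rho)\leq\Big(2+\frac{dp}{p-1}\Big)\theta.
\end{equation}

Assume (3). Then \eqref{eqn:mu} gives $\mu\leq(d+3)\theta\leq(2d+1)\theta$. By \eqref{eqn:theta} and Proposition \ref{pro:tangent}(2),
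\[
\mu+d\lambda\leq(2d+1)\Big(\theta+\frac\lambda2\Big)\leq(2d+1)\big(K_X\cdot A^{d-1}\cdot S_0+2dh\big)<ph.
\]

Now assume (1) or (2). Then $d=2$, $p\geq5$ and $0\leq\theta\leq\kappa$, and \eqref{eqn:mu} gives $\mu\leq\frac92\theta$. If $\lambda>0$, then Proposition \ref{pro:tangent}(1) gives $\lambda\geq1$ and $\kappa\leq h+\frac25-\frac45\lambda$. Therefore
\[
\mu+2\lambda\leq\tfrac92h+\tfrac95-\tfrac85\lambda\leq\tfrac92h+\tfrac15<5h\leq ph.
\]
So we may assume that $\lambda=0$, and we must show that $\mu<ph$. By Lemma \ref{lem:genus} and \eqref{eqn:theta}, we have $\theta\leq h+1$ in case (1) and $\theta\leq h+2$ in case (2).

Suppose that $h\geq2$. In case (2), $\mu\leq\frac92(h+2)\leq9h<ph$. In case (1), if $\delta\geq9$, then $h\geq\theta-1\geq17$, and $\mu\leq\frac92(h+1)<5h$. If instead $\delta<9$, then the second part of Lemma \ref{lem:ramification} gives $\rho\leq\frac54\delta\leq\frac58\theta$. Hence $\mu\leq\frac{13}{4}(h+1)<5h$.

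Finally suppose that $h=1$. Then $\theta\leq3$, so $\delta\leq1$. The second part of Lemma \ref{lem:ramification} gives $\rho\leq\delta$, since $\rho$ is an integer. In case (2), $\mu\leq2(\theta+\rho)\leq8<p$. In case (1) we have $\theta\leq2$. Either $\theta+\rho\leq2$, and $\mu\leq4$ by Proposition \ref{pro:conormal}(2), or $\theta=2$ and $\delta=\rho=1$, and $\mu\leq4$ by Proposition \ref{pro:conormal}(3). Since $p\geq5$, this proves \eqref{eqn:goal}.
\end{proof}

\begin{corollary}
Let $f:X\to Z$ be a Fano contraction over a field of characteristic $p>3$, with $X$ regular and all fibers of dimension at most $2$.
\begin{enumerate}
\item $R^if_*L=0$ for all $i>0$ and every $f$-nef line bundle $L$. In particular $Rf_*\mcO_X=\mcO_Z$.
\item If $f$ is flat, then every fiber satisfies $H^0(X_z,\mcO_{X_z})=k(z)$, and
\[
H^i(X_z,\mcO_{X_z})=H^i(X_z,\omega_{X_z}(A))=0
\]
for all $i>0$ and every $f$-ample Cartier divisor $A$.
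\item At every closed point, $Z$ has depth at least $\dim X-2$. In particular $Z$ is Cohen--Macaulay if $\dim Z=\dim X-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{thm:main} with $A=L-K_X$. If $f$ is flat, then $Z$ is regular and $\omega_{X_z}\cong\omega_X|_{X_z}$. So (2) follows from (1) and Theorem \ref{thm:main} by cohomology and base change. For (3), part (1) gives $H^i_z(Z,\mcO_Z)\cong H^i_{X_z}(X,\mcO_X)$. This vanishes for $i<\dim X-2$, because $X$ is regular and $X_z$ has codimension at least $\dim X-2$.
\end{proof}

\end{document}
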